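# The spectral radius of a product of independent random matrices, from one counting lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nemish proved that the spectral radius of a product of independent $N\times N$ random matrices converges almost surely to $1$, if the entries are independent and centered, with variance $1/N$ and uniformly subexponential tails. We give a short, self-contained proof. One count of closed walks gives both the upper and the lower bound. No resolvent, singular value estimate or circular law is used. The proof also gives a polynomial rate and allows the number of factors to grow with $N$.

## 1. Statement and previous work

Write $\rho(A)$ for the spectral radius of a matrix $A$. Let $X_1,\dots,X_n$ be $N\times N$ random matrices whose $nN^2$ entries are independent, real or complex, and not necessarily identically distributed. Assume that, for a fixed $\beta>0$, every entry $x$ satisfies

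$$
\mathbb E x=0,\qquad \mathbb E|x|^2=\frac1N,\qquad \mathbb E|\sqrt N x|^m\le m^{\beta m}\quad(m=2,3,\dots). \tag{1}
$$

**Theorem.** *There are $c>0$ and $N_0$, depending only on $\beta$, such that for all $N\ge N_0$ and $1\le n\le N^c$,*

$$
\mathbb P\Big(\big|\rho(X_1\cdots X_n)-1\big|\ge N^{-c}\Big)\le e^{-N^c}.
$$

This contains the main theorem of Nemish [17, Theorem 1].

**Corollary (Nemish's theorem).** *Fix $n$ and $\theta>0$. For each $N$, let $X_1,\dots,X_n$ be independent $N\times N$ matrices with independent centered entries of variance $1/N$. Suppose that every entry satisfies $\mathbb P(|\sqrt Nx|>t)\le\theta^{-1}e^{-t^\theta}$ for $t\ge1$. Then $\rho(X_1\cdots X_n)\to1$ almost surely.*

*Proof.* Integrating the tail gives $\mathbb E|\sqrt Nx|^m\le1+\theta^{-1}\Gamma(1+m/\theta)$. For a suitable $\beta=\beta(\theta)$, this is at most $m^{\beta m}$ for all $m\ge2$. Apply the Theorem and the Borel–Cantelli lemma. The joint law of the matrices for different $N$ plays no role. ∎

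### Previous proofs

**The upper bound.** Nemish replaces the product by a block-cyclic matrix, Hermitizes it, and proves a local law outside the spectrum by the method of Bourgade, Yau and Yin [5]. He remarks that it is unclear whether the moment method can treat his general case [17, Remark 1]. Later resolvent arguments cover i.i.d. entries with four moments (Coston, O'Rourke and Wood [6]) and general block models (Alt, Erdős, Krüger and Nemish [1]).

The moment method for the spectral radius of one i.i.d. matrix goes back to Geman [8] and Bai and Yin [2]. Benaych-Georges, Bordenave and Knowles [3] and Han [12] developed it for inhomogeneous matrices. Under their respective tail assumptions, such bounds apply to the block-cyclic matrix. This is the simplest earlier route I know to an almost sure upper bound.

Bordenave, Chafaï and García-Zelada [4] gave a short proof for one i.i.d. matrix through the characteristic polynomial, and Hachem and Louvaris [11] extended it to variance profiles. These results hold in probability, not almost surely. The very short argument of Mohanty and Rajaraman [15] loses a constant factor.

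**The lower bound.** In [17], and also in [4], the lower bound comes from convergence of the empirical spectral distribution. For products, this convergence is due to Götze and Tikhomirov [10] and O'Rourke and Soshnikov [18]; see [16, 9] for local laws. These proofs need Hermitization and bounds on the least singular value. Han [12], discussing inhomogeneous matrices, remarked that he knew no way to a lower bound other than through the spectral distribution.

Two recent papers give other tools. Han and Song [14] use moments of determinants to prove the circular law for doubly stochastic variance profiles, which include the block-cyclic one. Han [13] bounds the lower tail of the spectral radius of one i.i.d. subgaussian matrix with a bounded density. The hypotheses of both results exclude atoms, and hence the $\pm1$ entries that Nemish's theorem allows.

### What is new

The main new step is an elementary proof of the almost sure lower bound. Put $M=X_1\cdots X_n$. We use only the two inequalities

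$$
\frac1N\,|\operatorname{tr}M^k|\ \le\ \rho(M)^k\ \le\ \|M^k\|_{\mathrm{HS}}, \tag{2}
$$

where $\|\cdot\|_{\mathrm{HS}}$ is the Hilbert–Schmidt norm. A single trace does not concentrate, so it is hard to show that it is almost never tiny. But traces of different powers are nearly independent, so the sum of $|\operatorname{tr}M^k|^2$ over many $k$ does concentrate. The lemma that proves this also gives the upper bound in a few lines.

Thus the whole theorem needs only one short walk count, where the earlier routes need an upper-bound argument together with a circular law. The proof does not require independent real and imaginary parts, which [17] assumes. It makes no attempt at the best exponent $c$ or the weakest moment condition.

Three ideas are borrowed:

- Encoding a walk by its exceptional steps goes back to Füredi and Komlós [7].
- The matching of directed cycles in identical pairs appears, for fixed lengths, in the central limit theorem of [4].
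- Discarding isolated walks in centered moments of high traces is as in Sinai and Soshnikov [19].

No result from the references is used below.

## 2. The counting lemma

Let $X_0$ be one more $N\times N$ matrix, independent of the others, whose entries are independent and uniform on $\{\pm N^{-1/2}\}$. Its entries also satisfy (1).

A *word* is a finite sequence of letters from $\{0,\dots,n\}$. Call a word *odd* if some letter occurs in it an odd number of times.

Take $r$ odd words of total length $L$, and write them around $r$ disjoint cycles. This gives $L$ *positions*, which we order in some fixed way. Let $a(s)$ be the letter at position $s$, and let $s^+$ be the next position on the same cycle.

A *labelling* $i$ gives each position $s$ a label $i(s)\in\{1,\dots,N\}$. We say that $s$ *reads* the entry of $X_{a(s)}$ in row $i(s)$ and column $i(s^+)$. Let $x(i)$ be the product of the $L$ entries read. For a single word $a_1\dots a_L$,

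$$
\operatorname{tr}(X_{a_1}\cdots X_{a_L})=\sum_i x(i).
$$

Call $i$ *admissible* if no entry is read exactly once. If $i$ is not admissible, then $x(i)$ has mean zero, even after some of its factors are conjugated.

Let $i$ be admissible. Positions that read the same entry have the same label, so every label in use occurs at least twice. Call a position *light* if its label occurs exactly twice, and *heavy* otherwise. Let $h(i)$ be the number of heavy positions.

For light $s$, let $s'$ be the other position with the same label. By admissibility, $s'$ reads the same entry as $s$. So $a(s')=a(s)$, and the distinct positions $s^+$ and $(s')^+$ have the same label. Therefore

$$
(s^+)'=(s')^+\qquad\text{whenever $s$ and $s^+$ are both light.} \tag{3}
$$

**Twins.** Suppose that a cycle $C$ has no heavy position. By (3), the injective map $s\mapsto s'$ carries $C$ onto a whole cycle $C'$. We have $C'\ne C$, since otherwise the positions of $C$ would split into pairs with equal letters, whereas its word is odd. We call $C$ and $C'$ *twins*. They have the same length, all their positions are light, and their labels occur on no other cycle.

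**Lemma.** *Suppose that $L^{3+\beta}N^{-1/6}\le\eta\le\frac12$. Then for every integer $u\ge0$,*

$$
\sum_{\substack{i\text{ admissible}\\ h(i)\ge u}}\mathbb E|x(i)|\ \le\ 2L^{r/2}\eta^u .
$$

*Proof.* Consider the admissible labellings with exactly $h$ heavy positions. The *pattern* of a labelling is the partition of the positions into classes with equal labels. We make three estimates.

*There are at most $L^{3h+r/2}$ patterns.* For light $s$, put $f(s)=s'$. For heavy $s$, let $f(s)$ be the first position with the same label as $s$. The function $f$ determines the pattern.

Record the triple $(s,f(s),f(s^+))$ for each heavy $s$. There are at most $L^{3h}$ possible records. The record determines $f$ on every cycle that has a heavy position: going around from that position, each value of $f$ is either recorded or given by (3) from the previous value.

The remaining cycles form at most $r/2$ pairs of twins. Take the first position where $f$ is still unknown and specify its value, in at most $L$ ways. By (3), this determines $f$ on that cycle and on its twin. After at most $r/2$ such steps, $f$ is known everywhere.

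*Each pattern comes from at most $N^{L/2-h/6}$ labellings.* Indeed, it has at most $(L-h)/2+h/3$ classes.

*Each labelling has $\mathbb E|x(i)|\le N^{-L/2}L^{\beta h}$.* The expectation factors over the distinct entries read. An entry read by a light position is read exactly twice and contributes $1/N$. Any other entry is read by $m$ heavy positions, where $2\le m\le L$. By (1), it contributes at most $(L^\beta/\sqrt N)^m$.

The product of these three bounds is $L^{r/2}(L^{3+\beta}N^{-1/6})^h\le L^{r/2}\eta^h$. Now sum over $h\ge u$. ∎

## 3. Proof of the Theorem

Write $M=X_1\cdots X_n$ and $\rho=\rho(M)$. Let $p$ be the largest even integer with $p^{37+11\beta}\le N^{1/6}$, and put $K=p^8$. Throughout, $N$ is large in terms of $\beta$. We prove that if $n\le p$, then

$$
\mathbb P\big(|\rho-1|\ge1/p\big)\le e^{-p}. \tag{4}
$$

This gives the Theorem with $c=1/(12(37+11\beta))$, since then $p\ge N^{2c}-2\ge N^c$.

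Every use of the Lemma will have $L\le8npK\le p^{11}$. Hence $L^{3+\beta}N^{-1/6}\le p^{-4}$, and we may always take

$$
\eta=p^{-4}=K^{-1/2}.
$$

### The upper bound

For a fixed matrix $A$, we have $\mathbb E|\operatorname{tr}(X_0A)|^2=\|A\|_{\mathrm{HS}}^2/N$. The word $0(1\,2\dots n)^K$ is odd, since the letter $0$ occurs once. Apply the Lemma to two copies of this word, with $u=0$ and $L=2(nK+1)$. By (2),

$$
\mathbb E\rho^{2K}\le\mathbb E\|M^K\|_{\mathrm{HS}}^2=N\,\mathbb E|\operatorname{tr}(X_0M^K)|^2\le2NL\le2Np^{11}.
$$

Since $(1+1/p)^p\ge2$, Markov's inequality gives

$$
\mathbb P(\rho\ge1+1/p)\le2Np^{11}\,4^{-p^7}. \tag{5}
$$

### The lower bound

Let $\mathcal K$ be the set of the $K$ odd integers between $2K$ and $4K$. For $k\in\mathcal K$, the word $(1\,2\dots n)^k$ is odd. Put

$$
W=\sum_{k\in\mathcal K}|\operatorname{tr}M^k|^2 .
$$

By (2), and because $N$ is at most a fixed power of $p$,

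$$
\rho\le1-1/p\quad\Longrightarrow\quad W\le KN^2e^{-4p^7}\le K^2/2. \tag{6}
$$

We show that $W$ has mean at least $K^2$ and much smaller fluctuations.

**Step 1: the mean.** Fix $k\in\mathcal K$ and put $\ell=nk$, so that $\ell^2\le16p^{18}\le N$. Write $\operatorname{tr}M^k=\sum_ix(i)=U+V$, where $U$ is the sum over the injective labellings.

If $i$ is injective, it reads $\ell$ distinct entries. So $\mathbb E[x(i)\overline{x(j)}]=0$ unless $j$ reads all of these entries. In that case $j$ reads each of them once, $j$ is injective, and the expectation equals $N^{-\ell}$. This happens for the $k$ distinct rotations $j$ of $i$ by multiples of $n$. Hence $\mathbb E[U\overline V]=0$, and

$$
\mathbb E|\operatorname{tr}M^k|^2\ge\mathbb E|U|^2\ge k\,\frac{N(N-1)\cdots(N-\ell+1)}{N^\ell}\ge k\Big(1-\frac{\ell^2}{2N}\Big)\ge\frac k2\ge K .
$$

Summing over $k\in\mathcal K$ gives

$$
\mathbb EW\ge K^2. \tag{7}
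$$

**Step 2: different powers are nearly independent.** Put $Y_k=|\operatorname{tr}M^k|^2-\mathbb E|\operatorname{tr}M^k|^2$. Let $k_1,\dots,k_p\in\mathcal K$, and let $u$ be the number of values that occur exactly once in this list. We claim that

$$
\big|\mathbb E[Y_{k_1}\cdots Y_{k_p}]\big|\le2\,(16npK)^p\,K^{-u/2}. \tag{8}
$$

For each $t=1,\dots,p$, take two cycles $C_t,D_t$, both carrying the word $(1\,2\dots n)^{k_t}$. This gives $r=2p$ cycles of total length $L\le8npK$. For a labelling $i$ of all of them, put $Z_t=x(i|_{C_t})\,\overline{x(i|_{D_t})}$. Then

$$
\mathbb E[Y_{k_1}\cdots Y_{k_p}]=\sum_i\ \mathbb E\prod_{t=1}^p(Z_t-\mathbb EZ_t).
$$

The term indexed by $i$ has three properties.

*(a) It vanishes if $i$ is not admissible.* Suppose that an entry is read exactly once, say on $C_t\cup D_t$. Then $\mathbb EZ_t=0$. The whole product is therefore this centered entry, or its conjugate, times a variable independent of it.

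*(b) It vanishes if $i$ is admissible and $h(i)<u$.* In this case there is a $t$ such that $k_t$ occurs only once in the list and $C_t$ has no heavy position. The twin of $C_t$ must be $D_t$, the only other cycle of the same length. So the entries read on $C_t\cup D_t$ are read nowhere else. The centered factor $Z_t-\mathbb EZ_t$ is then independent of the remaining factors.

*(c) Its modulus is at most $2^p\,\mathbb E|x(i)|$.* Expanding the product gives one term for each $A\subseteq\{1,\dots,p\}$. Its modulus is at most

$$
\mathbb E\Big[\prod_{t\in A}|Z_t|\Big]\prod_{t\notin A}\mathbb E|Z_t|\ \le\ \mathbb E\prod_{t=1}^p|Z_t|=\mathbb E|x(i)|.
$$

To check this inequality, factor each expectation over the independent entries and use $\mathbb E|x|^a\,\mathbb E|x|^b\le\mathbb E|x|^{a+b}$ for $a,b\ge0$, which follows from Hölder's inequality.

By (a), (b), (c) and the Lemma, the left side of (8) is at most $2^p\cdot2L^p\eta^u$. This proves (8).

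**Step 3: concentration.** We have $W-\mathbb EW=\sum_{k\in\mathcal K}Y_k$. Expand the $p$-th power of this sum. Group the tuples $(k_1,\dots,k_p)$ by the partition of $\{1,\dots,p\}$ that records which coordinates are equal.

There are at most $p^p$ partitions. A partition with $u$ singletons has at most $u+(p-u)/2$ blocks, so it comes from at most $K^{(p+u)/2}$ tuples. The factor $K^{u/2}$ is cancelled by the factor $K^{-u/2}$ in (8). Hence

$$
\mathbb E(W-\mathbb EW)^p\le p^p\cdot2(16npK)^p\,K^{p/2}=2\big(16np^2K^{3/2}\big)^p .
$$

Recall that $p$ is even, $n\le p$ and $\sqrt K=p^4$. By (6), (7) and Markov's inequality,

$$
\mathbb P(\rho\le1-1/p)\le\mathbb P\big(|W-\mathbb EW|\ge K^2/2\big)\le2\Big(\frac{32np^2}{\sqrt K}\Big)^p\le2\Big(\frac{32}p\Big)^p. \tag{9}
$$

For large $N$, the bounds (5) and (9) sum to at most $e^{-p}$. This proves (4) and the Theorem. ∎

## References

1. J. Alt, L. Erdős, T. Krüger, Y. Nemish, *Location of the spectrum of Kronecker random matrices*, arXiv:1706.08343.
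2. Z. D. Bai, Y. Q. Yin, *Limiting behavior of the norm of products of random matrices and two problems of Geman–Hwang*, Probab. Theory Related Fields 73 (1986).
3. F. Benaych-Georges, C. Bordenave, A. Knowles, *Spectral radii of sparse random matrices*, Ann. Inst. Henri Poincaré Probab. Stat. 56 (2020).
4. C. Bordenave, D. Chafaï, D. García-Zelada, *Convergence of the spectral radius of a random matrix through its characteristic polynomial*, arXiv:2012.05602.
5. P. Bourgade, H.-T. Yau, J. Yin, *Local circular law for random matrices*, Probab. Theory Related Fields 159 (2014).
6. N. Coston, S. O'Rourke, P. M. Wood, *Outliers in the spectrum for products of independent random matrices*, arXiv:1711.07420.
7. Z. Füredi, J. Komlós, *The eigenvalues of random symmetric matrices*, Combinatorica 1 (1981).
8. S. Geman, *The spectral radius of large random matrices*, Ann. Probab. 14 (1986).
9. F. Götze, A. Naumov, A. Tikhomirov, *On local laws for non-Hermitian random matrices and their products*, arXiv:1708.06950.
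10. F. Götze, A. Tikhomirov, *On the asymptotic spectrum of products of independent random matrices*, arXiv:1012.2710.
11. W. Hachem, M. Louvaris, *On the spectral radius and the characteristic polynomial of a random matrix with independent elements and a variance profile*, arXiv:2501.03657.
12. Y. Han, *Spectral radius concentration for inhomogeneous random matrices with independent entries*, arXiv:2501.01079.
13. Y. Han, *Large deviations of the spectral radius of iid subgaussian random matrices*, arXiv:2610.05498.
14. Y. Han, Z. Song, *A new second-moment method for spectral measures of inhomogeneous non-Hermitian random matrices*, arXiv:2611.25547.
15. S. Mohanty, A. Rajaraman, *Eigenvalue bounds for random matrices via zerofreeness*, arXiv:2509.25471.
16. Y. Nemish, *Local law for the product of independent non-Hermitian matrices with independent entries*, arXiv:1512.03117.
17. Y. Nemish, *No outliers in the spectrum of the product of independent non-Hermitian random matrices with independent entries*, arXiv:1412.2410.
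18. S. O'Rourke, A. Soshnikov, *Products of independent non-Hermitian random matrices*, Electron. J. Probab. 16 (2011).
19. Ya. Sinai, A. Soshnikov, *Central limit theorem for traces of large random symmetric matrices with independent matrix elements*, Bol. Soc. Brasil. Mat. 29 (1998).
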